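\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Setup}{\mathsf{Setup}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\pk}{\mathit{pk}}
\newcommand{\mpk}{\mathit{mpk}}
\newcommand{\sk}{\mathit{sk}}
\newcommand{\cO}{\mathcal{O}}

\title{Black-Box Broadcast Encryption:\\ A Trapdoor Overlap Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In public-key broadcast encryption, a sender encrypts a message to an arbitrary subset of $N$ users so that the remaining users, even together, learn nothing. Ciphertexts much shorter than $N$ are known from pairings and from lattices. We show that they cannot be obtained from trapdoor permutations, identity-based encryption or hierarchical identity-based encryption used as black boxes. If the primitive has block length $\lambda$ and each algorithm makes at most $q$ calls to it, then every secure scheme has ciphertexts of $\Omega(N\lambda/\log q)$ bits. This is tight up to a constant factor for $N^2\le q\le 2^N$. The keys may be arbitrarily long and arbitrarily correlated, and decryption may err with small constant probability. For attribute-based encryption with $d$-bit attributes, the lower bound is $\Omega(N\lambda/(d+\log q))$.
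\end{abstract}

\section{Introduction}

Broadcast encryption was introduced by Fiat and Naor \cite{FN}. A trusted dealer gives a key to each of $N$ users. Later a sender chooses a set $S$ of users and broadcasts one ciphertext, which the members of $S$ can decrypt and the coalition of all other users cannot. In the public-key version, the dealer also publishes a key with which anyone can act as the sender. The set $S$ is known to all, and its description is not counted as part of the ciphertext.

The problem is easy if length is of no concern, since the sender can encrypt separately to each member of $S$. The subset-cover schemes of Naor, Naor and Lotspiech \cite{NNL} do much better when few users are excluded. Dodis and Fazio \cite{DF} made them public-key using identity-based encryption (IBE) and hierarchical IBE (HIBE). When half of the users are excluded, however, these schemes still have ciphertexts of length nearly linear in $N$. Short ciphertexts for all sets were achieved by Boneh, Gentry and Waters \cite{BGW} using pairings, and later from lattice assumptions (e.g., see \cite{Wee,CW}). In this paper we determine how short the ciphertext can be if only the generic primitives are available.

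\subsection{Motivation}

It is natural to ask whether the algebraic assumptions in \cite{BGW,Wee,CW} are needed, or whether a more inventive use of ordinary public-key encryption would do. The usual way to make such a question precise, following Impagliazzo and Rudich \cite{IR}, is to replace the primitive by an ideal oracle and to limit only the number of queries.

The trusted dealer is what makes the question difficult. The dealer may create polynomially many trapdoors and distribute them in any overlapping pattern. A trapdoor may be split, hidden in the public key, or revealed to a user only during decryption. The sender, in turn, need not transmit ciphertexts of the primitive intact, and may combine many of them into one short string. Overlap does save a factor of $\log N$. We show that all of these devices together save no more than a logarithmic factor.

\subsection{Comparison to Previous Approach}

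Earlier lower bounds are of three kinds.
\begin{itemize}
\item Luby and Staddon \cite{LS} bound the number of keys per user against the number of transmissions, for schemes with a prescribed combinatorial form.
\item Boneh et al.\ \cite{BPRVW} separate IBE from trapdoor permutations. Katz and Yerukhimovich \cite{KY} extend the method to other predicates, including broadcast encryption with many excluded users, and Goyal et al.\ \cite{GKLM} use IBE itself as the base primitive. These arguments show that a setup of limited size cannot support security, whatever the ciphertext length. They cannot apply to broadcast encryption once the dealer may create $N$ trapdoors, because the trivial scheme then exists.
\item Bienstock et al.\ \cite{BDGGHR} show that compact key exchange, in which one short message delivers a key to many users, has no black-box construction from public-key encryption. This is the closest result that we know. In their setting the users generate their own keys, so there is no dealer to hand out overlapping trapdoors.
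\end{itemize}
Our formulation differs as follows.
\begin{itemize}
\item The dealer, the sender and the users are \emph{arbitrary} oracle algorithms. Only their numbers of queries and the length of the ciphertext are restricted.
\item We determine the \emph{order} of the optimal ciphertext length, and the base primitive may be as strong as HIBE or attribute-based encryption.
\end{itemize}

\subsection{Main Contribution and Technique}

Theorem \ref{thm:converse} gives an attack with polynomially many queries on every scheme whose ciphertexts are too short. Theorem \ref{thm:scheme} shows that a folklore scheme matches this bound.

The converse classifies each ciphertext of the primitive by the set of users whose trapdoors open it. For trapdoor permutations, IBE and HIBE, at most $q+1$ different sets can occur. A random half of the users therefore meets every such set with more than about $\log q$ members. Each ciphertext of the primitive that this coalition cannot open is thus useful to only $O(\log q)$ users. We then show that a broadcast of $b$ bits can point to only $O(b/\lambda)$ ciphertexts whose plaintexts the coalition cannot find. If $b$ is small, most users can decrypt without any such plaintext, and the coalition can imitate them.

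Several tools are borrowed. Learning the likely queries is from \cite{IR} and from Barak and Mahmoody \cite{BM}. Collecting trapdoors by decrypting with corrupted keys, and then sampling a consistent setup, is from \cite{BPRVW,KY}. The count in Lemma \ref{lem:naming} is in the spirit of the compression arguments of Gennaro et al.\ \cite{GGKT}, and the intuition that a short message cannot carry many ciphertexts also underlies \cite{BDGGHR}.

\section{Problem Statement}\label{sec:model}

Logarithms are to base $2$, and $[N]=\{1,\dots,N\}$. An \emph{$(N,q,b)$ scheme} relative to a randomly chosen oracle $\cO$ consists of three randomized algorithms,
\[
(\mpk,\sk_1,\dots,\sk_N)\leftarrow\Setup^{\cO},\qquad
c\leftarrow\Enc^{\cO}(\mpk,S,m),\qquad
\hat m_i\leftarrow\Dec^{\cO}(\mpk,i,\sk_i,S,c),
\]
where $S\subseteq[N]$, $m\in\{0,1\}$ and $c\in\{0,1\}^b$. Each algorithm uses a bounded number of random coins and makes at most $q$ classical queries. Running time and key length are unrestricted. For all $S$, $m$ and $i\in S$ we require
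\begin{equation}\label{eq:correct}
(\text{Correctness})\qquad \Pr[\hat m_i\neq m]\le 1/100,
\end{equation}
where the probability is over the oracle and all coins.

An adversary chooses $S$ before $\Setup$ is run. She receives $\mpk$, the keys $\sk_j$ for $j\notin S$, and an encryption to $S$ of a uniform bit $m$. We say that she \emph{breaks} the scheme if she outputs $m$ with probability at least $3/4$. Resisting such an adversary is a weak requirement, so the converse also covers adaptive security and longer messages.

\subsection{Oracle Representation of the Primitive}

The oracle $\cO=(\pi_a)_{a\in\mathcal A}$ is a finite family of independent uniformly random permutations, where $\pi_a$ acts on $\{0,1\}^{\lambda_a}$ and $\lambda_a\ge\lambda$. An \emph{entry} of $\cO$ is a triple $(a,x,y)$ with $y=\pi_a(x)$. Its \emph{input} is $(a,x)$ and its \emph{point} is $(a,y)$. A \emph{table} is a set of entries. The primitive is specified by a fixed transitive relation $\succ$ on points. We read $p\succ p'$ as ``$p$ \emph{opens} $p'$'', and think of the preimage of $p$ as a trapdoor. An entry opens whatever its point opens.

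\begin{definition}[Queries]
A \emph{forward query} at $(a,x)$ returns $\pi_a(x)$. An \emph{inverse query} at $(a,y)$ returns $\pi_a^{-1}(y)$. A query \emph{touches} an entry if it is a forward query at its input or an inverse query at its point. A query is \emph{available} given a table $D$ if it is a forward query, or an inverse query at a point opened by some entry of $D$. An algorithm may make any query that is available given the table of its own earlier queries.
\end{definition}

In the more familiar interface, the trapdoor is an argument of the inverse query. That interface is simulated by first making a forward query at the trapdoor, which at most doubles $q$.

\begin{definition}[Trapdoor Oracle]\label{def:oracle}
A point $p$ is \emph{linked} to a point $p_0$ if $p$ opens $p_0$, or if $p$ and $p_0$ open a common point. We call $\cO$ a \emph{trapdoor oracle} if, for every $a$ and $p_0$, at most one point of the form $(a,y)$ is linked to $p_0$.
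\end{definition}

The condition says that a freshly generated key is almost never related to a given old one.

\begin{definition}[Pattern Number]
The \emph{pattern number} $\Pi(q)$ is the maximum, over sets $P$ of at most $q$ points, of the number of distinct sets $\{p\in P: p\succ p'\}$ as $p'$ ranges over all points.
\end{definition}

We have the following oracles in mind. In each, all $\lambda_a$ equal $\lambda$.

\emph{Trapdoor permutations.} There is a permutation $\pi_{\gen}$, which maps trapdoors to public keys, and a permutation $\pi_{\pk}$ for each public key. The point $(\gen,\pk)$ opens $(\pk,y)$ for all $y$.

\emph{Attribute-based encryption.} Fix disjoint sets of key types $u$ and attributes $w$, and any relation ``$u$ accepts $w$''. There are permutations $\pi_{\gen}$, $\pi_{\pk,u}$ and $\pi_{\pk,w}$. The key of type $u$ is the preimage of the \emph{key point} $((\pk,u),0^\lambda)$, and $\pi_{\pk,w}$ encrypts under attribute $w$. The point $(\gen,\pk)$ opens all key points of $\pk$ and all points $((\pk,w),y)$. The key point of $u$ opens $((\pk,w),y)$ whenever $u$ accepts $w$.

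\emph{IBE and HIBE.} For IBE, key types and attributes are two copies of the set of identities, and acceptance is equality. For HIBE they are two copies of the set of identity sequences of bounded length, and $u$ accepts $w$ if $u$ is a prefix of $w$. In addition, the key point of $u$ opens the key points, under the same $\pk$, of all proper extensions of $u$.

All of these are trapdoor oracles. Indeed, $(\gen,\pk)$ is linked only to points that belong to $\pk$, and every other permutation has at most one point that opens anything.

For trapdoor permutations, IBE and HIBE, the points that open a given $p'$ form a chain. A nonempty set $\{p\in P:p\succ p'\}$ is then determined by its lowest member, so
\begin{equation}\label{eq:chain}
\Pi(q)\le q+1 .
\end{equation}
Now consider attribute-based encryption with at most $2^d$ attributes. The set $P$ involves at most $q$ public keys. Each contributes one set for its key points and one for each attribute, so
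\begin{equation}\label{eq:attr}
\Pi(q)\le q(2^d+1)+1 .
\end{equation}

\section{Results}

We begin with the converse, which holds for every trapdoor oracle.

\begin{theorem}\label{thm:converse}
Let $40\le N\le q$ and $\lambda\ge 20\log q$. Relative to any trapdoor oracle, every $(N,q,b)$ scheme with
\begin{equation}\label{eq:short}
b\le\frac{N\lambda}{200\,(\log\Pi(q)+9)}
\end{equation}
is broken by an adversary who makes at most $q^{10}$ queries.
\end{theorem}

The proof is in Section \ref{sec:converse}. The following two examples show what it has to account for.

\begin{example}[Overlapping trapdoors]\label{ex:groups}
Split the users into groups of size $k$. For each nonempty subset of a group, generate a trapdoor and give it to the members of that subset. The sender then needs only one encryption per group, and the dealer makes at most $\lceil N/k\rceil2^k$ queries. With $k=\lfloor\log N\rfloor$, this saves a factor of about $\log N$ at polynomial cost.
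\end{example}

\begin{example}[Many inversions from a short broadcast]\label{ex:xor}
One might expect that a broadcast of $b$ bits lets only about $b/\lambda$ users invert a ciphertext under a private trapdoor. This is false.

Let $N$ be a power of two. The sender expands a seed along a binary tree into leaves $x_1,\dots,x_N$. For each level, she encrypts the XOR of all left children under one public key and the XOR of all right children under another. At each level, user $i$ holds the trapdoor for the side that his own path does not take. As in the standard transfer of a punctured key \cite{BCGIKRS}, he recovers every leaf except $x_i$. The sender also transmits $\bigoplus_j\pi_{\pk_j}(x_j)$, where only user $j$ has the trapdoor of $\pk_j$. Now each user $i$ can compute $\pi_{\pk_i}(x_i)$ and invert it. The whole broadcast has $(2\log N+1)\lambda$ bits.

These inversions protect nothing, because any two users together know all the leaves. Accordingly, our adversary first learns whatever she can, and we count only the ciphertexts whose plaintexts she has \emph{not} found.
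\end{example}

The scheme of Example \ref{ex:groups} is folklore. The next theorem records its guarantees, together with those of its attribute-based analogue. The proof is in Section \ref{sec:scheme}.

\begin{theorem}\label{thm:scheme}
Let $1\le k\le N$. There is a perfectly correct $(N,q,b)$ scheme with $b=\lceil N/k\rceil(\lambda+1)$ in each of the following cases, provided $q\le 2^{\lambda-1}$.
\begin{enumerate}
\item The oracle is that of trapdoor permutations, IBE or HIBE, and $q=N2^k$.
\item The oracle is attribute-based, with key types $j\in[k]$ and attributes $w\in\{0,1\}^k$, where $j$ accepts $w$ if $w_j=1$, and $q=2N$.
\end{enumerate}
An adversary with $Q\le2^{\lambda-1}-q$ queries outputs $m$ with probability at most $1/2+2NQ/2^\lambda$.
\end{theorem}

Let $b^*$ be the least $b$ for which some $(N,q,b)$ scheme is not broken with $q^{10}$ queries.

\begin{corollary}\label{cor:tight}
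Let $N\ge40$, $N^2\le q\le2^N$ and $\lambda\ge20\log q$. For trapdoor permutations, IBE and HIBE,
\[
b^*=\Theta\!\left(\frac{N\lambda}{\log q}\right).
\]
For every attribute-based oracle with $d$-bit attributes, $b^*=\Omega(N\lambda/(d+\log q))$. When $\log q\le d\le N$, this order is attained by the oracle in case 2 of Theorem \ref{thm:scheme}.
\end{corollary}

\begin{proof}
The lower bounds follow from Theorem \ref{thm:converse}, (\ref{eq:chain}) and (\ref{eq:attr}). For the upper bounds, apply Theorem \ref{thm:scheme} with $k=\lfloor\log(q/N)\rfloor\ge\frac14\log q$ and with $k=d$, respectively.
\end{proof}

A construction may also call the primitive at very small block lengths. For trapdoor permutations this still leaves a linear bound.

\begin{corollary}\label{cor:separation}
Let $40\le N\le q$, and let the oracle contain independent trapdoor permutations of every block length. Every $(N,q,b)$ scheme with $b\le N/30$ is broken with $q^{O(1)}$ queries. Hence no fully black-box construction of public-key broadcast encryption from trapdoor permutations has ciphertexts of $o(N)\cdot\mathrm{poly}(\kappa)$ bits with a polynomial saving in $N$, that is, of $N^{1-\delta}\,\mathrm{poly}(\kappa)$ bits, where $\kappa$ is the security parameter and $\delta>0$ is a constant.
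\end{corollary}

\begin{proof}
The scheme can reach only finitely many permutations. Put $\lambda=\lceil20\log q\rceil$. The permutations of length less than $\lambda$ have at most $4^\lambda\le4q^{40}$ entries, and the adversary reads all of them. We may then regard them as sampled by $\Setup$ and included in $\mpk$. Theorem \ref{thm:converse} applies to the remaining oracle, because $\log(q+1)+9\le3\log q$.

The last statement follows by the usual argument \cite{IR,RTV}. Let $N$ be a polynomial in $\kappa$ large enough that $b\le N/30$. For each $\kappa$, the attack succeeds with probability at least $5/8$ for at least a third of the oracles. So for a set of oracles of measure at least $1/3$, it does so for infinitely many $\kappa$. For these oracles a fully black-box reduction would invert the trapdoor permutation with non-negligible probability using polynomially many queries. Any fixed algorithm does this only for a set of oracles of measure zero.
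\end{proof}

\begin{remark}
Suppose that a scheme only has to exclude, or only has to resist, at most $r\ge40$ users. Keep users $r+1,\dots,N$ in $S$ and apply Theorem \ref{thm:converse} to the first $r$ users. For trapdoor permutations, IBE and HIBE this gives $b=\Omega(r\lambda/\log q)$. The $O(r)$ ciphertexts of the subset difference method \cite{NNL,DF} are therefore within a factor $O(\log q)$ of optimal in this model.
\end{remark}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

We use the parameters
\[
\epsilon=\frac1{200},\qquad \alpha=\frac{\epsilon}{q^6},\qquad \beta=\frac{\epsilon}{Nq},\qquad
K=\lfloor\log\Pi(q)\rfloor+9,\qquad \eta=2^{1-\lambda}\le 2q^{-20}.
\]
Two elementary facts are used throughout.

First, given the coins, queries and answers of some algorithms, the oracle is uniform among those containing the entries revealed. All tables below have at most $2^{\lambda-1}$ entries. A query that touches none of the revealed entries therefore returns any given value with probability at most $\eta$.

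Second, consider a sequence of queries, each available given the earlier ones. Then
\begin{equation}\label{eq:first}
\text{the first entry that opens a given point is first revealed by a forward query.}
\end{equation}
Indeed, an inverse query at $p$ requires an earlier entry that opens $p$. By transitivity, that entry opens everything that $p$ opens.

\subsection{The attack}

Let $\omega$ denote the coins and oracle answers of $\Setup$. It determines all keys and the table $F$ of $\Setup$. Let $E$ be the table of the run of $\Enc$ that produces the challenge $c$. Both tables have at most $q$ entries.

A \emph{session} consists of choosing a uniform set $S'\subseteq[N]$ and a uniform bit, encrypting the bit to $S'$, and running $\Dec$ for every user in $S'$, all with fresh coins.

The adversary chooses $S\subseteq[N]$ uniformly. She receives $\mpk$ and the keys of $T=[N]\setminus S$, and proceeds as follows. Ties are broken by a fixed rule.
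\begin{enumerate}
\item She runs $\beta^{-2}$ independent sessions, omitting the decryptions of users outside $T$.
\item As long as some available query has probability more than $\alpha$, given her view, of touching an entry of $F$ that is not yet in her table, she makes that query. She stops after at most $n_2=q/(\alpha\epsilon)$ queries. Let $V$ be her view, including $S$, and $L$ her table at this time. She has not yet looked at $c$.
\item She reads $c$. As long as some available query has probability more than $\beta$, given her view, of touching an entry of $E$ that is not yet in her table, she makes that query. These probabilities are computed in the ideal experiment defined below. She stops after at most $n_3=q/(\beta\epsilon)$ queries, or if her view has probability zero there. Let $W$ be her view and $D\supseteq L$ her table at this time.
\item She samples $\tilde\omega$ from the distribution of $\omega$ given $V$, and outputs the result of virtual decryption with $\tilde\omega$.
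\end{enumerate}

\emph{Virtual decryption with $\omega$} makes no queries to the actual oracle. It samples a uniform oracle $\tilde\cO$ containing $F\cup D$. For every $i\in S$ it runs $\Dec^{\tilde\cO}$ on $c$, with the key determined by $\omega$. It outputs the result of a uniformly chosen $i\in S$. If $S$ is empty or no such oracle exists, there are no runs and it fails. Virtual decryption with $\tilde\omega$ uses the table and keys of $\tilde\omega$ instead.

The experiment just described is the \emph{real} one. The \emph{ideal} experiment is the same until the end of Step 2. At that time the oracle is replaced by a freshly sampled uniform oracle $\cO^\circ$ containing $L$, which is used for the challenge encryption and for Step 3. Thus, in the ideal experiment,
\begin{equation}\label{eq:indep}
\omega\ \text{ is independent of }\ (m,E,W,\cO^\circ)\ \text{ given } V.
\end{equation}

Since $\epsilon^{-2}\le25q^2$, Steps 1, 2 and 3 make at most $50q^8$, $25q^9$ and $25q^5$ queries, respectively. The total is at most $q^{10}$. The challenge encryption and Step 3 together make at most $q^6$ queries.

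\subsection{What the coalition learns}

We first check that the two learning steps usually finish.

\begin{lemma}[Termination]\label{lem:term}
Step 2 makes $n_2$ queries with probability at most $\epsilon$. In the ideal experiment, Step 3 makes $n_3$ queries with probability at most $\epsilon$.
\end{lemma}

\begin{proof}
Each query of Step 2 reveals a new entry of $F$ with conditional probability more than $\alpha$, and this can happen at most $q$ times. The expected number of queries is therefore at most $q/\alpha$, and Markov's inequality gives the claim. The same argument applies to Step 3 with $E$ and $\beta$.
\end{proof}

Next we measure how the trapdoors of different users overlap. Fix $(\omega,\cO)$. Let $U_i\subseteq F$ be the set of entries that user $i$ touches with probability at least $\beta$ in a random session. For a point $p$, let
\[
\Gamma(p)=\{i\in[N]:\ \text{some entry of $U_i$ opens $p$}\}.
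\]
These sets do not depend on the coalition $T$. For the analysis, let the users of $S$ decrypt the challenge with their true keys and the oracle $\cO$. We call these the \emph{real runs}. The adversary does not see them.

\begin{lemma}[Trapdoor Overlap]\label{lem:overlap}
In the real experiment, the following both hold except with probability $3\epsilon$.
\begin{enumerate}
\item[(i)] For every $i\in S$, each entry of $F$ touched in the real run of user $i$ belongs to $U_i$.
\item[(ii)] Every point $p$ with $|\Gamma(p)|\ge K$ is opened by some entry of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $(\omega,\cO)$. The set $S$ is still uniform, so the challenge and the real runs form a random session. A union bound over at most $Nq$ pairs of a user and an entry shows that (i) fails with probability at most $Nq\beta=\epsilon$.

The set $\Gamma(p)$ is determined by which points of $F$ open $p$. There are therefore at most $\Pi(q)$ distinct sets $\Gamma(p)$. The probability that $T$ misses one of size at least $K$ is at most $\Pi(q)2^{-K}\le2^{-8}\le\epsilon$.

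For $j\in T$, Step 1 misses a given entry of $U_j$ with probability at most $(1-\beta)^{\beta^{-2}}\le\beta$. Except with probability $Nq\beta=\epsilon$, we thus have $U_j\subseteq L$ for all $j\in T$. Together with the previous paragraph, this gives (ii).
\end{proof}

After Step 2, the rest of the experiment hardly interacts with the setup. Call the queries of the challenge encryption and of Step 3 \emph{late}. Call a late query \emph{fresh} if it touches no entry of $L$ and no entry revealed by an earlier late query. Let $A$ be the event that some fresh forward query reveals a point linked to a point of $F$. By (\ref{eq:indep}) and Definition \ref{def:oracle}, in the ideal experiment
\begin{equation}\label{eq:A}
\Pr[A]\le q^6\cdot q\cdot\eta .
\end{equation}

\begin{lemma}[Decoupling]\label{lem:decouple}
The distributions of $(\omega,m,E,W)$ and the coins of $\Enc$ in the real and ideal experiments are at total variation distance at most $3\epsilon$.
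\end{lemma}

\begin{proof}
We first bound the probability, in the ideal experiment, that a late query touches an entry of $F\setminus L$.

Consider the late queries that are available given $L$. Fix a view $V$ in which Step 2 made fewer than $n_2$ queries. Given $V$, the sequence of late queries is independent of $\omega$. By the stopping rule, each query under consideration touches $F\setminus L$ with probability at most $\alpha$. With Lemma \ref{lem:term}, these queries contribute at most $\epsilon+q^6\alpha=2\epsilon$.

Any other late query is an inverse query at a point $p$ that no entry of $L$ opens. Apply (\ref{eq:first}) to the queries of Steps 1 and 2 followed by the late queries. It shows that some fresh forward query revealed a point that opens $p$. If $p$ is a point of $F$, then $A$ occurs.

Now run the two experiments together, with the same $\omega$, $V$, $m$ and coins. Suppose that they have agreed so far, and that the next query is fresh and does not touch $F\setminus L$. Its ideal answer is uniform on a set of at least $2^{\lambda-1}$ values. Its real answer is uniform on the same set with at most $q$ values removed, namely those already used by $F$. The answers can be coupled to agree except with probability $q\eta$. Queries that are not fresh receive equal answers. By (\ref{eq:A}), the experiments differ with probability at most $2\epsilon+2q^7\eta\le3\epsilon$.
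\end{proof}

\subsection{What the ciphertext can convey}

In this subsection we work in the ideal experiment and consider virtual decryption with the \emph{true} $\omega$. Its runs of $\Dec$ are the \emph{virtual runs}. Together they make at most $Nq$ queries.

\begin{lemma}[Virtual Queries]\label{lem:virtual}
In the ideal experiment, the following both hold except with probability $2\epsilon+q^3\eta$.
\begin{enumerate}
\item[(i)] No virtual query that is available given $D$ touches an entry of $E\setminus D$.
\item[(ii)] If a virtual run first reveals an entry by a forward query, and that entry opens a point of $E$, then the entry lies in $F\cup D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:indep}), $\omega$ is independent of $E$ given $W$. The virtual runs are generated from $(\omega,W)$ and fresh randomness, so they too are independent of $E$ given $W$. If Step 3 made fewer than $n_3$ queries, each virtual query that is available given $D$ touches $E\setminus D$ with probability at most $\beta$. By Lemma \ref{lem:term}, (i) fails with probability at most $\epsilon+Nq\beta=2\epsilon$.

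For (ii), fix $(\omega,W,E)$ and consider one virtual run. Take a forward query that touches neither $F\cup D$ nor an earlier entry of this run. By Definition \ref{def:oracle}, at most $q$ of its possible answers open a point of $E$, and each has probability at most $\eta$. Summing over all virtual queries gives at most $Nq\cdot q\eta\le q^3\eta$.
\end{proof}

The next lemma is where the length of the ciphertext enters. Call an entry of $E$ a \emph{forward entry} if $\Enc$ first revealed it by a forward query.

\begin{lemma}[Naming Cost]\label{lem:naming}
In the ideal experiment, except with probability $2^{-\lambda/4}$, the virtual inverse queries touch at most $4b/\lambda$ forward entries of $E\setminus D$.
\end{lemma}

\begin{proof}
Fix $\omega$, $V$, $m$, the coins of $\Enc$, and the randomness used by virtual decryption. Only $\cO^\circ$ remains random. Step 3 and virtual decryption receive nothing from $\Enc$ except $c$, so they can be run on any string $c^*\in\{0,1\}^b$. Let $D(c^*)$ be the resulting table. Let $Y(c^*)$ be the set of points of the virtual inverse queries, so that $|Y(c^*)|\le Nq$.

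Fix $c^*$. Carry out this computation \emph{first}, and run $\Enc$ \emph{afterwards} with the same $\cO^\circ$. When $\Enc$ starts, $Y(c^*)$ is already determined, and $\cO^\circ$ is uniform among the oracles containing $D(c^*)$. Consider a forward query of $\Enc$ that touches neither $D(c^*)$ nor an earlier entry of $\Enc$. It reveals a point of $Y(c^*)$ with conditional probability at most $Nq\eta$. The probability that this happens at least $h$ times is at most
\[
\binom qh(Nq\eta)^h\le(q^3\eta)^h\le2^{-h\lambda/2}.
\]

Let $h=\lfloor4b/\lambda\rfloor+1$. If the conclusion of the lemma fails, this event occurs for $c^*=c$. Since $h\lambda/4>b$ and $h\ge1$, a union bound over $c^*$ gives probability at most $2^{b-h\lambda/2}\le2^{-\lambda/4}$.
\end{proof}

\subsection{Recovering the message}

We now combine the two counts. There are few forward entries that the virtual users can name but the adversary has not found, and each serves few users.

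\begin{lemma}[Virtual Decryption]\label{lem:main}
In the real experiment, virtual decryption with the true $\omega$ outputs $m$ except with probability $30\epsilon$.
\end{lemma}

\begin{proof}
Let $H=E\setminus(F\cup D)$. We first couple $\tilde\cO$ to $\cO$ so that the two differ very little.

Condition on $(\omega,m,E,W)$ and the coins of $\Enc$. Then $\cO$ is uniform subject to the constraints $F\cup D\cup H$. Process the entries $(a,x,y)$ of $H$ one at a time. Delete the entry from the constraints, choose $x'$ uniformly among the inputs of $\pi_a$ that are now unconstrained (including $x$), and exchange the values of $\pi_a$ at $x$ and $x'$. Each permutation satisfying the remaining constraints arises from exactly one old permutation and one choice of $x'$. The oracle thus stays uniform subject to the remaining constraints, and we may use the final oracle as $\tilde\cO$.

The oracles $\cO$ and $\tilde\cO$ agree except at the inputs of $H$ and at the chosen inputs $x'$. Under the conditioning, the choices $x'$ are independent of the real runs. Except with probability $q\cdot Nq\cdot\eta\le\epsilon$, no entry used in a real run has a chosen $x'$ as its input.

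Give each user the same coins in his real and virtual runs. Outside the exceptional event, the two runs make the same queries up to and including the first query that touches $H$. If there is no such query, they give the same output. Let $Z\subseteq S$ be the set of users whose virtual run touches $H$.

By Lemmas \ref{lem:virtual} and \ref{lem:naming} and (\ref{eq:A}), in the ideal experiment the conclusions of those two lemmas hold and $A$ does not occur, except with probability
\[
2\epsilon+q^3\eta+2^{-\lambda/4}+q^7\eta\le3\epsilon .
\]
The virtual runs are generated from $(\omega,W)$ in the same way in both experiments. By Lemma \ref{lem:decouple}, the same statements hold in the real experiment except with probability $6\epsilon$. Assume these statements, the conclusions of Lemma \ref{lem:overlap}, and the agreement of runs described above. Together they fail with probability at most $10\epsilon$.

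Take $i\in Z$, and consider the first query of his virtual run that touches $H$. By Lemma \ref{lem:virtual}(i), it is an inverse query at a point $p_i$ such that
\begin{equation}\label{eq:closed}
\text{no entry of $D$ opens $p_i$.}
\end{equation}
We make three observations about $p_i$.

\emph{First, $i\in\Gamma(p_i)$.} Let $e$ be the first entry of this run that opens $p_i$. By (\ref{eq:first}), the run first revealed $e$ by a forward query. By Lemma \ref{lem:virtual}(ii) and (\ref{eq:closed}), $e\in F$. The real run of user $i$ also touches $e$, because the two runs had not yet diverged. By Lemma \ref{lem:overlap}(i), $e\in U_i$.

\emph{Second, $|\Gamma(p_i)|<K$.} This follows from (\ref{eq:closed}) and Lemma \ref{lem:overlap}(ii), since $L\subseteq D$.

\emph{Third, the entry of $H$ with point $p_i$ is a forward entry.} Otherwise $\Enc$ made an inverse query at $p_i$. By (\ref{eq:first}), the first entry of $E$ that opens $p_i$ was revealed by a forward query. That entry is not in $L$, by (\ref{eq:closed}), so the query was fresh. Its point is linked to the point of $e\in F$, since both open $p_i$. This is the event $A$, which we have excluded.

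By the third observation and Lemma \ref{lem:naming}, there are at most $4b/\lambda$ distinct points $p_i$. By the first two, each arises from fewer than $K$ users. Using (\ref{eq:short}),
\[
|Z|\le\frac{4Kb}{\lambda}\le\frac N{50}.
\]

By Hoeffding's inequality, $|S|\ge N/4$ except with probability $e^{-N/8}\le2\epsilon$. In that case a uniform $i\in S$ lies in $Z$ with probability at most $4/50=16\epsilon$. By (\ref{eq:correct}), the real run of the chosen user errs with probability at most $2\epsilon$. The total probability of failure is at most $(10+2+16+2)\epsilon=30\epsilon$.
\end{proof}

It remains to replace $\omega$ by the sample $\tilde\omega$. By Lemmas \ref{lem:main} and \ref{lem:decouple}, virtual decryption with $\omega$ fails with probability at most $33\epsilon$ in the ideal experiment. By (\ref{eq:indep}), the tuples $(\omega,m,W)$ and $(\tilde\omega,m,W)$ have the same distribution there, so the same bound holds with $\tilde\omega$. One more application of Lemma \ref{lem:decouple} returns us to the real experiment, where the adversary fails with probability at most $36\epsilon<1/4$. This proves Theorem \ref{thm:converse}. \qed

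\section{Proof of Theorem \ref{thm:scheme}: Achievability}\label{sec:scheme}

Split the users into $\lceil N/k\rceil$ groups of size at most $k$. The dealer generates public keys by applying $\pi_{\gen}$ to distinct uniformly random strings.

In case 1, there is one public key for each nonempty subset of each group, and the members of that subset receive its preimage. For IBE and HIBE, encryption under a public key uses one fixed identity. In case 2, there is one public key for each group, and the $j$th member receives the key of type $j$.

To encrypt, consider each group $G$ that meets $S$. In case 1, let $\pi_a$ be the encryption permutation of the subset $G\cap S$. In case 2, let $\pi_a$ be the encryption permutation for the public key of $G$ and the attribute that is the indicator vector of $G\cap S$. Choose a uniform $x_G\in\{0,1\}^\lambda$ and send
\[
y_G=\pi_a(x_G)\qquad\text{and}\qquad m\oplus(\text{first bit of }x_G).
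\]
For a group that does not meet $S$, send zeros. Each member of $G\cap S$ recovers $x_G$ with two queries. This gives perfect correctness and the stated values of $b$ and $q$.

For security, call a forward query \emph{lucky} if it reveals a point that opens one of the points $(a,y_G)$. By Definition \ref{def:oracle}, each permutation has at most $N$ such opening points, and the adversary is given the preimage of none of them. By (\ref{eq:first}), before her first lucky query she cannot make an inverse query at any of them, or in any permutation used for the challenge. Until then, each of these preimages is uniform on at least $2^\lambda-q-Q\ge2^{\lambda-1}$ strings given her view. Each query is therefore the first lucky one with probability at most $2N/2^\lambda$.

Now modify the experiment, stopping it at a lucky query. Choose each $y_G$ uniformly and independently of $x_G$. Answer new forward queries to its permutation by uniform values different from $y_G$ and from earlier answers. The two experiments can be coupled to agree until a lucky query occurs or the adversary queries some $x_G$ in its permutation.

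In the modified experiment her view is independent of $m$ and of the last $\lambda-1$ bits of each $x_G$. So a query to a challenge permutation equals the corresponding $x_G$ with probability at most $2/2^\lambda$, and such a query is never lucky. The experiments differ with probability at most $2NQ/2^\lambda$, and the theorem follows. \qed

\section{Conclusion}

We have determined, up to a constant factor, the shortest ciphertext that public-key broadcast encryption can achieve from ideal trapdoor permutations, IBE or HIBE. Giving a key to every subset of each small group is optimal. In the converse, the primitive enters only through its block length and its pattern number.

Three settings lie outside our result. The first is secret-key broadcast encryption from a random oracle. Our adversary must run the encryption algorithm herself, and the independence in (\ref{eq:indep}) fails when the sender holds a secret. The second is generic groups. There a key chosen by the sender and a key held by a user open a common value, as in the Diffie--Hellman protocol, which Definition \ref{def:oracle} does not allow. The third is constructions that use the code of the primitive. Within our model, the exact order of the ciphertext length when only $r\ll N$ users are excluded also remains open.

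\end{document}
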